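\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\ath}{a_{\mathrm{th}}}
\newcommand{\eps}{\varepsilon}

\title{A short proof for bootstrap percolation with inhibition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In bootstrap percolation with inhibition, a vertex turns active once the excitatory signals it has received outnumber the inhibitory ones by $k$. Einarsson, Lengler, Mousset, Panagiotou and Steger proved two theorems about this process on the directed Erd\H{o}s--R\'enyi graph. If it runs in rounds, then weak inhibition does not prevent percolation, while strong inhibition makes the final size extremely sensitive to the size of the starting set. If the signals have exponential delays, then it essentially ends in constant time, with an explicit fraction of the vertices active.

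We give a short, self-contained proof of both theorems. We represent the process exactly by one sign and one uniform random number per vertex. After a single union bound, all that remains is to study one passive vertex that receives independent signals from a fixed list of sources.
\end{abstract}

\section{Introduction}

\emph{Bootstrap percolation}, introduced by Chalupa, Leath and Reich~\cite{CLR}, models the spread of activity through a graph. Some vertices are active at the start, and any vertex with $k$ active neighbors joins them. Janson, {\L}uczak, Turova and Vallier~\cite{JLTV} analyzed this process on $G_{n,p}$. They found a threshold for the size of the starting set, below which little happens and above which almost every vertex is activated. Kang and Makai~\cite{KM} later gave a simple proof of this dichotomy with stronger probability bounds.

Motivated in part by neural networks, Einarsson, Lengler, Mousset, Panagiotou and Steger~\cite{ELMPS} added \emph{inhibitory} vertices, whose signals count negatively. The process is then no longer monotone, and its outcome depends on the order in which the signals arrive. They showed that unit delays and exponential delays lead to very different behavior. Much of their proof is spent on dependence, both between different vertices and between the successive signals at one vertex.

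In this paper we reprove their two main theorems. The dependence is removed at the outset by an exact representation of the process, which is the same for both kinds of delay.

\subsection{Model and results}

Fix an integer $k\ge2$ and constants $\eps,\gamma>0$ and $0<\tau<1$. Independently, each vertex of $[n]$ gets the sign $-$ (\emph{inhibitory}) with probability $\tau$ and the sign $+$ (\emph{excitatory}) otherwise. Given the signs, the directed edges are present independently, with probability $p$ if the origin is excitatory and $\gamma p$ if it is inhibitory. At time $0$ a random set of $a$ vertices is activated; by symmetry we take it to be $[a]$. On activation, a vertex sends one signal of its own sign along each outgoing edge. The travel times of the signals are independent copies of a random variable $\Phi$. A vertex is activated, permanently, at the first time at which it has received at least $k$ more excitatory than inhibitory signals.

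The process is \emph{synchronous} if $\Phi=1$, in which case integer times are called rounds. It is \emph{asynchronous} if $\Phi$ is exponential with mean one. It \emph{almost percolates} if $n-o(n)$ vertices are activated, and it \emph{percolates completely} if all are. We write a.a.s.\ for `with probability $1-o(1)$ as $n\to\infty$', and put
\[
\ath=\Bigl(1-\frac1k\Bigr)\Lambda,\qquad
\Lambda=\left(\frac{(k-1)!}{(1-\tau)^knp^k}\right)^{1/(k-1)}.
\]
The following are Theorems 1 and 2 of~\cite{ELMPS}.

\begin{theorem}\label{thm:sync}
Consider the synchronous process with $1/n\ll p\ll n^{-1/k}$.
\begin{enumerate}[(i)]
\item Suppose that $\tau<1/(1+\gamma)$ and $a\ge(1+\eps)\ath$. Then a.a.s.\ the process almost percolates, and it takes $\log_k\log_{a/\ath}(np)+O(1)$ rounds to do so. If $p\gg(\log n)/n$, the same is true of complete percolation.
\item Suppose that $\tau>1/(1+\gamma)$, $p\gg(\log n)/n$ and $\ath=\Omega((\log n)^{2+\eps})$. For each $C_1>0$ there is a constant $C_2>C_1$ with the following property. Whenever $(\log n)/p\ll f(n)\ll n$, one can choose $c(n)\in[C_1,C_2]$ so that the process with $a=\lfloor c(n)\ath\rfloor$ a.a.s.\ ends with $(1+o(1))f(n)$ active vertices.
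\end{enumerate}
\end{theorem}

In~\cite{ELMPS} the last hypothesis of (ii) is written as $a\ge(\log n)^{2+\eps}$. This implies the form used here, since $a=\Theta(\ath)$ in that statement.

\begin{theorem}\label{thm:async}
Consider the asynchronous process with $1/n\ll p\ll n^{-1/k}$ and $a\ge(1+\eps)\ath$. There is a constant $T$, depending only on $\eps$ and $k$, for which the following holds a.a.s.
\begin{enumerate}[(i)]
\item If $\tau<1/(1+\gamma)$, then $n-o(n)$ vertices are active at time $T$. If also $p\gg(\log n)/n$, then all vertices are.
\item If $\tau\ge1/(1+\gamma)$ and $a=o(n)$, then the number of active vertices is $\bigl(\frac{1-\tau}{\gamma\tau}\bigr)^kn+o(n)$, both at time $T$ and at the end of the process.
\end{enumerate}
\end{theorem}

\subsection{Outline}

Add to the graph a \emph{test vertex}, which receives signals like any other vertex but sends none. Let $H(t)$ be the probability that it is active at time $t$, given the activation times and signs of the other vertices. In Section~\ref{sec:prelim} we realize the process so that a vertex $v>a$ is active at time $t$ exactly if $U_v\le H(t)$, where the $U_v$ are independent and uniform. Hence about $a+(n-a)H(t)$ vertices are active, at all times simultaneously. Estimating $H$ is easy, because the test vertex has no influence on its own input. This gives one growth equation for both models. In Section~\ref{sec:sync} it becomes a recursion, and in Section~\ref{sec:async} a differential inequality that forces blow-up in finite time.

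The representation takes over the role of several arguments in~\cite{ELMPS}: the upper and lower counting variables with their concentration at each scale, the induction over shrinking time intervals, the control of the conditional sign of each incoming signal, and the analysis of late excursions of the resulting dependent walks.

Several ingredients come from earlier work. Encoding an epidemic by independent thresholds is the idea of Sellke~\cite{Sellke}; see also Scalia-Tomba~\cite{ST}, and the equivalence of cascade and threshold models of Kempe, Kleinberg and Tardos~\cite{KKT}. What we observe is that it applies to this non-monotone process, with the conditional probability $H$ in place of the infection pressure. From~\cite{ELMPS}, which builds on~\cite{JLTV}, we keep the indexing of sources by order of activation, the balance of signs in that order, the scale $\Lambda$, the comparison with a deterministic trajectory tuned by the intermediate value theorem, and the reading of the final density as a hitting probability. Garetto, Leonardi and Torrisi~\cite{GLT16} also obtain a hitting probability, in a model with independent signed edge weights that is explored one vertex at a time. The same authors use a differential equation with finite blow-up time for a model with clocks on the vertices~\cite{GLT24}. We use no result from any of these papers.

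\section{Preliminaries and Definitions}\label{sec:prelim}

Throughout, $1/n\ll p\ll n^{-1/k}$, $a\ge(1+\eps)\ath$, and $n$ is large. We may assume $\eps\le1$. Implicit constants depend only on $k,\eps,\tau,\gamma$ unless we say otherwise. Put
\[
\lambda^+=1-\tau,\qquad \lambda^-=\gamma\tau,\qquad \rho=\frac{\lambda^+}{\lambda^-},\qquad
r=\frac a{\ath},\qquad \alpha=\frac a\Lambda=\Bigl(1-\frac1k\Bigr)r\ge\frac12 .
\]
Thus $\tau<1/(1+\gamma)$ means $\rho>1$. The definition of $\Lambda$ gives
\begin{equation}\label{eq:Lambda}
\frac{n(\lambda^+p\Lambda)^k}{k!}=\frac\Lambda k,\qquad \Lambda\to\infty,\qquad p\Lambda=\Theta\bigl((np)^{-1/(k-1)}\bigr)\to0 .
\end{equation}

Apart from superposition and time change of Poisson processes, we need two textbook facts. The first is Chernoff's bound~\cite[Section 2.1]{JLR}: a sum $X$ of independent indicators with mean $\mu$ satisfies $\Pr[|X-\mu|\ge\xi\mu]\le2e^{-\xi^2\mu/3}$ for $0\le\xi\le1$. The second is gambler's ruin~\cite[Chapter XIV]{Feller}: a random walk from $0$, whose steps $+1$ and $-1$ have probabilities in the ratio $\rho:1$, visits $k$ with probability $\min\{1,\rho^k\}$.

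\subsection{A representation of the percolation process}

A \emph{history} is a list $h=((t_1,\sigma_1),\dots,(t_s,\sigma_s))$ of at most $n$ activation times $t_i\ge0$ and signs $\sigma_i$. A test vertex carries independent random variables $X_i^+,X_i^-,\Phi_i$ for $i\in[n]$. Here $X_i^+$ and $X_i^-$ are indicators with means $p$ and $\gamma p$, and $\Phi_i$ is a copy of $\Phi$. When it is exposed to $h$, its signal counts and its activation time are
\[
S^\pm(t)=\sum_{i\colon\sigma_i=\pm}X_i^\pm\,\mathbf 1\{t_i+\Phi_i\le t\},\qquad
R(h)=\min\{t: S^+(t)-S^-(t)\ge k\},
\]
with $\min\emptyset=\infty$. Let $H_h(t)=\Pr[R(h)\le t]$. As delays are positive, $H_h(0)=0$ and the random function $R$ is \emph{causal}: appending entries with times at least $t$ to $h$ does not change whether $R(h)\le t$. In particular it does not change $H_h(t)$.

The sign of a vertex, its outgoing edges and their delays play no role until the vertex is activated. We may therefore draw them at that moment and index them by order of activation. In other words, take independent signs $\sigma_1,\dots,\sigma_n$, each equal to $-$ with probability $\tau$, and give each vertex $v>a$ an independent copy $R_v$ of $R$. Starting from $h=((0,\sigma_1),\dots,(0,\sigma_a))$, the process is generated by repeating the following step.
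\begin{quote}
Find the minimum of $R_v(h)$ over the inactive vertices $v$, and stop if it is infinite. Otherwise activate, at that time, all inactive vertices that attain it. Append them to $h$ in order of their labels, with the next unused signs.
\end{quote}
From now on $H$ denotes $H_h$ for the final history $h$, and $A(t)$ denotes the number of vertices active at time $t$. We set $A(t)=0$ for $t<0$, and write $A(\infty)$ and $H(\infty)$ for the limits as $t\to\infty$.

\begin{lemma}\label{lem:rep}
The process can be constructed from the signs $\sigma_i$ and from independent uniform variables $U_{a+1},\dots,U_n$ on $(0,1)$ in such a way that
\[
A(t)=a+|\{v>a: U_v\le H(t)\}|\qquad\text{for all } 0\le t<\infty .
\]
\end{lemma}

\begin{proof}
Let $R'_v(h)=\inf\{t:H_h(t)\ge U_v\}$, so that $R'_v(h)\le t$ if and only if $U_v\le H_h(t)$. The families $(R_v)$ and $(R'_v)$ share three properties. Their members are independent of each other and of the signs, they are causal, and their value at any fixed $h$ has distribution function $H_h$. We show that these properties determine the law of the process generated by the step above.

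Let $(R_v)$ be any such family, let $h$ be the current history, and let $t$ be its last time. We claim that, given the labels, times and signs of the vertices activated so far, the functions $R_v$ of the inactive vertices are independent, each with its original law conditioned on $R_v(h)>t$. This is true at the start, where the condition is void. The next step activates a set $J$ at time $t'$ exactly if $R_v(h)=t'$ for $v\in J$ and $R_v(h)>t'$ for the other inactive $v$. These are separate conditions on separate vertices. So, given $J$ and $t'$, the remaining functions are still independent and are now conditioned on $R_v(h)>t'$. The new signs are independent of all this, and by causality the condition is the same as $R_v(h')>t'$ for the new history $h'$. The claim follows by induction.

Given the past, each step is thus decided by fresh signs and by independent variables with distribution function $u\mapsto(H_h(u)-H_h(t))/(1-H_h(t))$, $u\ge t$. This does not depend on the family, so we may use $(R'_v)$. By causality, the activation time of $v$, finite or not, is then the value of $R'_v$ at the final history. It is at most $t$ exactly if $U_v\le H(t)$.
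\end{proof}

\subsection{General properties}

The next lemma is the only place where we estimate a probability for the process itself. Let $A^\pm(t)$ count the active vertices of each sign, and put $\eta=\Lambda^{-1/2}\log\Lambda=o(1)$.

\begin{lemma}\label{lem:typical}
A.a.s.\ all $U_v$ are at most $1-n^{-2}$ and, uniformly in $0\le t\le\infty$,
\begin{gather}
A^+(t)=(1+O(\eta))(1-\tau)A(t),\qquad A^-(t)=(1+O(\eta))\tau A(t),\label{eq:signs}\\
A(t)=(1+O(\eta))\bigl(a+(n-a)H(t)\bigr).\label{eq:AH}
\end{gather}
\end{lemma}

\begin{proof}
The first assertion fails with probability at most $1/n$. Let $B(u)=a+|\{v>a:U_v\le u\}|$. For each integer $s\in[a,n]$ choose $u_s\in[0,1]$ with $a+(n-a)u_s=s$. The numbers of plus and minus signs among $\sigma_1,\dots,\sigma_s$, and the number $B(u_s)$, are sums of independent indicators with means $(1-\tau)s$, $\tau s$ and $s$. The probability that one of them, for some $s$, has relative error more than $\eta$ is at most
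\[
\sum_{s\ge a}6e^{-\Omega(\eta^2s)}=O(\eta^{-2})\,e^{-\Omega(\log^2\Lambda)}=o(1).
\]
This gives \eqref{eq:signs}. Since $B$ is monotone and $1/a=O(\eta)$, it also gives $B(u)=(1+O(\eta))(a+(n-a)u)$ for all $u\in[0,1]$ at once. We may therefore substitute the random value $u=H(t)$, and the case $t=\infty$ follows by taking limits.
\end{proof}

Call an outcome \emph{typical} if it has the properties in Lemma~\ref{lem:typical}. \emph{For the rest of the paper we fix a typical outcome}; all estimates are uniform in this choice. The final history is now a deterministic list, and probabilities refer only to a fresh test vertex exposed to it. We write $R$ for the activation time of this vertex, and $q_i(t)=O(p)$ for the probability that it has received a signal from the $i$-th source by time $t$. Define
\[
x(t)=\frac{A(t)}\Lambda,\qquad y(t)=\EE[x(t-\Phi)],\qquad m(t)=p\Lambda y(t)=p\,\EE[A(t-\Phi)].
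\]
All three functions are non-decreasing. Averaging \eqref{eq:signs} over the delay shows that
\begin{equation}\label{eq:means}
\EE[S^\pm(t)]=\sum_{i\colon\sigma_i=\pm}q_i(t)=(1+O(\eta))\lambda^\pm m(t).
\end{equation}
We need one estimate for small $m$ and one for large $m$. The first is the growth equation.

\begin{lemma}\label{lem:growth}
Let $g(u)=\alpha+u^k/k$. Then $x(t)=e^{O(\eta+m(t))}g(y(t))$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We omit the argument $t$. Let $Q$ be the sum of $\prod_{i\in J}q_i$ over all sets $J$ of $k$ excitatory sources, and let $P=\prod_i(1-q_i)\ge e^{-2\sum_iq_i}=e^{-O(m)}$. The test vertex needs $k$ excitatory signals to be active. It is active if it has received exactly $k$ of them and nothing else, and inactive if it has received nothing. Hence $PQ\le H\le Q$ and $P\le1-H\le1$, and \eqref{eq:AH} gives
\[
A=(1+O(\eta))\bigl(a(1-H)+nH\bigr)=e^{O(\eta+m)}(a+nQ).
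\]
Let $\mu=\EE[S^+]=(1+O(\eta))\lambda^+p\Lambda y$. In the expansion of $\mu^k$, the terms with distinct indices sum to $k!\,Q$, and the others to at most $\binom k2p\mu^{k-1}$. So, by \eqref{eq:Lambda},
\[
nQ/\Lambda=(1+O(\eta))y^k/k+O(y^{k-1}/\Lambda).
\]
The last term is $O(\eta g(y))$, because $y^{k-1}\le1+y^k=O(g(y))$.
\end{proof}

We record three facts for later use. Let $\theta=(1+\eps)^{-1/4}\in(1/2,1)$. By Lemma~\ref{lem:growth} we can fix a constant $\delta>0$ such that
\begin{equation}\label{eq:small}
\theta g(y(t))\le x(t)\le2g(y(t))\qquad\text{whenever } m(t)\le\delta .
\end{equation}
Since $\Lambda y^k/k=n(\lambda^+m)^k/k!$, the same lemma shows for each constant $K$ that
\begin{equation}\label{eq:linear}
A(t)=\Omega_K(n)\qquad\text{whenever } \delta\le m(t)\le K .
\end{equation}
Finally, the weighted inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
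g(u)=(1-1/k)r+u^k/k\ge r^{1-1/k}u\ge\sqrt r\,u\ge\theta^{-2}u\qquad\text{for } u\ge0 .
\end{equation}

\begin{lemma}\label{lem:large}
If $\rho\ne1$, there is a constant $\kappa>0$ such that the following holds.
\begin{enumerate}[(i)]
\item If $\rho>1$, then $1-H(t)=O(e^{-\kappa m(t)})$, uniformly in $t\ge0$.
\item If $\rho<1$, then $\Pr[R<\infty\text{ and }m(R)\ge K]=O(e^{-\kappa K})$, uniformly in $K\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi=|\lambda^+-\lambda^-|/3$, and let $j\ge k/\xi$ be an integer. The times $t$ with $j\le m(t)<j+1$ form an interval; suppose it is not empty. Every summand of $S^\pm$ is non-decreasing in $t$, so the minimum and the maximum of $S^\pm$ on this interval are sums of independent indicators. By \eqref{eq:means} their means are $\lambda^\pm j+O(\eta j+1)$. By Chernoff's bound, with probability $1-O(e^{-\kappa j})$ both counts satisfy $|S^\pm-\lambda^\pm j|\le\xi j$ on the whole interval. In that case $S^+-S^-\ge k$ there if $\rho>1$, and $S^+-S^-<0$ there if $\rho<1$. For (i) take $j=\lfloor m(t)\rfloor$, and for (ii) sum over $j\ge\lfloor K\rfloor$. Bounded values of $m(t)$ and $K$ are covered by the implicit constants.
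\end{proof}

\begin{corollary}\label{cor:all}
If $\rho>1$ and $m(t)=\Omega(np)$, then $A(t)=n-o(n)$. If also $p\gg(\log n)/n$, then $A(t)=n$.
\end{corollary}

\begin{proof}
We have $1-H(t)\le e^{-\Omega(np)}=o(1)$, and \eqref{eq:AH} applies. If $np\gg\log n$, then $H(t)\ge1-n^{-2}\ge U_v$ for every $v>a$.
\end{proof}

\section{Synchronous Bootstrap Percolation}\label{sec:sync}

In this section $\Phi=1$ and $t$ is an integer, so $y(t+1)=x(t)$ and $m(t+1)=pA(t)$. The growth equation reads
\begin{equation}\label{eq:rec}
x(0)=\alpha,\qquad x(t+1)=e^{O(\eta+p\Lambda x(t))}\bigl(\alpha+x(t)^k/k\bigr).
\end{equation}

\subsection{Initial phase}

\begin{lemma}\label{lem:rounds}
The first round $\ell$ with $pA(\ell)>\delta$ exists and satisfies $\ell=\log_k\log_r(np)+O(1)$.
\end{lemma}

\begin{proof}
Let $D=\delta/(p\Lambda)$, so that $\ell$ is the first round with $x(\ell)>D$. By \eqref{eq:Lambda}, $\log D=\Theta(\log(np))$. For $t<\ell$, we get from \eqref{eq:small}, \eqref{eq:amgm} and $x(t)\ge\alpha\ge1/2$ that
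\[
x(t+1)\ge r^{1/4}x(t),\qquad
\frac{x(t+1)}{2k}\ge\Bigl(\frac{x(t)}{2k}\Bigr)^k,\qquad
8x(t+1)\le\bigl(8x(t)\bigr)^k .
\]
The first inequality shows that $\ell$ is finite. The third gives $D<x(\ell)\le(8r)^{k^\ell}$. As $\log(8r)=O(\log r)$, this is the lower bound on $\ell$.

For the upper bound let $j=\lceil4\log_{1+\eps}(4k)\rceil$. If $\ell>j$, then the first inequality and $x(0)\ge r/2$ give $x(j)\ge2kr$. The second then gives $D\ge x(\ell-1)\ge r^{k^{\ell-1-j}}$, as required. If $\ell\le j$, it suffices to note that $\log_k\log_r(np)$ is bounded below, since $r\le n/\ath=O((np)^2)$.
\end{proof}

\subsection{The expected trajectory}

\begin{lemma}\label{lem:target}
Suppose that $\ath=\Omega((\log n)^{2+\eps})$. For each $C_1>0$ there is a constant $C_2>C_1$ with the following property. If $1/p\le f\ll n$, then there are $c=c(n)\in[C_1,C_2]$ and $L=L(n)$ such that $a=\lfloor c\,\ath\rfloor$ is at least $2\ath$, and $A(L)=(1+o(1))f$ in every typical outcome for this $a$.
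\end{lemma}

\begin{proof}
Define polynomials by $z_0(b)=b$ and $z_{t+1}(b)=b+z_t(b)^k/k$. Put $b_0=\max\{C_1,2k^2\}$, $b_1=z_1(b_0)$ and $C_2=2b_1$. For $b\ge b_0$ we have $z_t\ge2k^2$ and $z_{t+1}/k\ge z_t^k/k^2\ge(z_t/k)^k$, and so
\begin{equation}\label{eq:z}
z_{t+1}\ge2kz_t,\qquad z_t\ge2^{k^t}.
\end{equation}
Starting at $b_1$ instead of $b_0$ gains a full round: $z_t(b_1)\ge z_{t+1}(b_0)$ by induction on $t$. Since $f/\Lambda\to\infty$, there is an $L\ge1$ with
\[
z_L(b_0)\le f/\Lambda\le z_{L+1}(b_0)\le z_L(b_1).
\]
By continuity, $z_L(b)=f/\Lambda$ for some $b\in[b_0,b_1]$. Take $c=b/(1-1/k)\in[C_1,C_2]$, so that $a=\lfloor b\Lambda\rfloor\ge2\ath$, and write $z_t=z_t(b)$.

It remains to compare $x(t)$ with $z_t$. By \eqref{eq:z} we have $k^L=O(\log n)$, so the hypothesis on $\ath$ gives $k^L\eta=o(1)$. Also $p\Lambda z_{L-1}=o(1)$, because
\[
n(\lambda^+p\Lambda z_{L-1})^k/k!=\Lambda z_{L-1}^k/k\le f=o(n).
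\]
Let $d_t=|\log(x(t)/z_t)|$. Then $d_0=|\log(\alpha/b)|=O(\eta)$, and \eqref{eq:rec} gives $d_{t+1}\le kd_t+O(\eta+p\Lambda z_t)$ if $d_t\le1$. So if $t\le L$ and $d_0,\dots,d_{t-1}\le1$, then by \eqref{eq:z}
\[
d_t=O\Bigl(k^t\eta+p\Lambda\sum_{j<t}k^{t-1-j}z_j\Bigr)=O\bigl(k^L\eta+p\Lambda z_{L-1}\bigr)=o(1).
\]
This bound is uniform in $t$, so by induction it holds for all $t\le L$. Hence $A(L)=(1+o(1))\Lambda z_L=(1+o(1))f$.
\end{proof}

\subsection{End phase -- proof of Theorem~\ref{thm:sync}}

\begin{proof}[Proof of Theorem~\ref{thm:sync}]
(i) Here $\rho>1$. Let $\ell$ be as in Lemma~\ref{lem:rounds}. Before round $\ell$, at most $\delta/p=o(n)$ vertices are active. Next, $m(\ell+1)>\delta$, which implies $A(\ell+1)=\Omega(n)$. Indeed, if $m(\ell+1)$ exceeds a suitable constant $K$, then $H(\ell+1)\ge1/2$ by Lemma~\ref{lem:large}(i) and we use \eqref{eq:AH}; otherwise we use \eqref{eq:linear}. Therefore $m(\ell+2)=\Omega(np)$, and Corollary~\ref{cor:all} applies in round $\ell+2$.

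(ii) Here $\rho<1$. Take $C_2$, $c$ and $L$ from Lemma~\ref{lem:target}. If the test vertex is activated after round $L$, then $m(R)\ge m(L+1)=(1+o(1))pf\gg\log n$. Lemma~\ref{lem:large}(ii) thus gives $H(\infty)-H(L)=o(1/n)$. By \eqref{eq:AH}, $A(\infty)=(1+o(1))A(L)=(1+o(1))f$.
\end{proof}

\section{Asynchronous Bootstrap Percolation}\label{sec:async}

Now $\Phi$ is exponential, so $y(t)=\int_0^te^{-(t-u)}x(u)\,du$. Thus $y$ and $m$ are continuous, $y(0)=0$, and $y'=x-y$ except at the finitely many activation times.

\subsection{Initial phase}

Define
\[
T=1+\frac1{\theta-\theta^2}\int_0^\infty\frac{du}{1/2+u^k/k}.
\]
This is finite because $k\ge2$, and it depends only on $\eps$ and $k$.

\begin{lemma}\label{lem:blowup}
We have $m(T)=\Omega(np)$.
\end{lemma}

\begin{proof}
As long as $m\le\delta$, inequalities \eqref{eq:small} and \eqref{eq:amgm} give
\[
y'=x-y\ge(\theta-\theta^2)g(y)\ge(\theta-\theta^2)(1/2+y^k/k).
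\]
If this held on all of $[0,T-1]$, we would get
\[
\int_0^{y(T-1)}\frac{du}{1/2+u^k/k}\ge(\theta-\theta^2)(T-1)=\int_0^\infty\frac{du}{1/2+u^k/k},
\]
which is impossible. So $m(t)=\delta$ for some $t\le T-1$, and $A(T-1)=\Omega(n)$ by \eqref{eq:linear}. Hence $m(T)\ge pA(T-1)\Pr[\Phi\le1]=\Omega(np)$.
\end{proof}

\subsection{End phase -- proof of Theorem~\ref{thm:async}}

If time is measured by $m$, the test vertex sees approximately two Poisson streams of constant rates. This determines the limit of $H$.

\begin{lemma}\label{lem:ruin}
Both $H(T)$ and $H(\infty)$ equal $\min\{1,\rho^k\}+o(1)$.
\end{lemma}

\begin{proof}
Let $N^+$ and $N^-$ be independent Poisson processes of rates $\lambda^+$ and $\lambda^-$. Let $\pi(K)$ be the probability that $N^+-N^-$ visits $k$ during $[0,K]$. By gambler's ruin, $\pi(K)\to\min\{1,\rho^k\}$ as $K\to\infty$. Fix a constant $K>0$. By Lemma~\ref{lem:blowup} there is a time $t^*\le T$ with $m(t^*)=K$. We claim that
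\begin{equation}\label{eq:poisson}
H(t^*)=\pi(K)+o(1).
\end{equation}

Independently for each source $i$, realize the arrival of its signal as the first point, if any, of a Poisson process with the continuous mean function $-\log(1-q_i(t))=(1+O(p))q_i(t)$. This gives the correct distribution function $q_i$. The probability that one of these processes has a second point by time $t^*$ is $O(\sum_iq_i(t^*)^2)=O(pK)=o(1)$. Superpose the processes of each sign. By \eqref{eq:means}, we obtain a coupling in which, with probability $1-o(1)$,
\[
S^\pm(t)=N^\pm(m^\pm(t))\qquad\text{for all } t\le t^* .
\]
Here $m^+$ and $m^-$ are deterministic, continuous and non-decreasing, and on $[0,t^*]$ they differ from $m$ by at most some $\xi=o(1)$.

With probability $1-o(1)$, the jump times of $N^+$ and $N^-$ in $[0,K+1]$ are more than $2\xi$ away from each other and from $K$. A jump at $s$ that is received at a time $t\le t^*$ has $|m(t)-s|\le\xi$. So the signals received by time $t^*$ are then exactly the jumps in $[0,K]$, in the same order. This proves \eqref{eq:poisson}.

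It follows that $H(\infty)\ge H(T)\ge\pi(K)-o(1)$. In the other direction, $H(\infty)\le1$ suffices if $\rho\ge1$. If $\rho<1$, then Lemma~\ref{lem:large}(ii) gives $H(\infty)\le\pi(K)+O(e^{-\kappa K})+o(1)$. Now let $n\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:async}]
Part (i) follows from Lemma~\ref{lem:blowup} and Corollary~\ref{cor:all}. In part (ii) we have $\rho\le1$ and $a=o(n)$. So Lemma~\ref{lem:ruin} and \eqref{eq:AH} show that $A(T)$ and $A(\infty)$ both equal $\rho^kn+o(n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLR}
J.~Chalupa, P.~L. Leath, and G.~R. Reich.
Bootstrap percolation on a Bethe lattice.
\emph{J. Phys. C}, 12:L31--L35, 1979.

\bibitem{ELMPS}
H.~Einarsson, J.~Lengler, F.~Mousset, K.~Panagiotou, and A.~Steger.
Bootstrap percolation with inhibition.
arXiv:1410.3291, 2014.

\bibitem{Feller}
W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, volume~I.
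Wiley, third edition, 1968.

\bibitem{GLT16}
M.~Garetto, E.~Leonardi, and G.~L. Torrisi.
Generalized threshold-based epidemics in random graphs: the power of extreme values.
In \emph{Proc. ACM SIGMETRICS}, pages 37--50, 2016. arXiv:1603.04643.

\bibitem{GLT24}
M.~Garetto, E.~Leonardi, and G.~L. Torrisi.
Competing bootstrap processes on the random graph $G(n,p)$.
arXiv:2405.00363, 2024.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski.
\emph{Random Graphs}.
Wiley, 2000.

\bibitem{JLTV}
S.~Janson, T.~{\L}uczak, T.~Turova, and T.~Vallier.
Bootstrap percolation on the random graph $G_{n,p}$.
\emph{Ann. Appl. Probab.}, 22(5):1989--2047, 2012.

\bibitem{KM}
M.~Kang and T.~Makai.
A simple proof of almost percolation on $G(n,p)$.
arXiv:1608.00800, 2016.

\bibitem{KKT}
D.~Kempe, J.~Kleinberg, and \'E.~Tardos.
Maximizing the spread of influence through a social network.
In \emph{Proc. ACM SIGKDD}, pages 137--146, 2003.

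\bibitem{ST}
G.~Scalia-Tomba.
Asymptotic final-size distribution for some chain-binomial processes.
\emph{Adv. Appl. Probab.}, 17(3):477--495, 1985.

\bibitem{Sellke}
T.~Sellke.
On the asymptotic distribution of the size of a stochastic epidemic.
\emph{J. Appl. Probab.}, 20(2):390--394, 1983.

\end{thebibliography}

\end{document}
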